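\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\title[Straight polyomino tilings and a three-term recurrence]{Straight polyomino tilings of rectangles\\ and a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the formula of Aggarwal, Koley and Ram for weighted tilings of $2k\times n$ rectangles by $k\times 1$ tiles. The Hadamard product behind the formula is evaluated by a three-term recurrence with constant coefficients, and the explicit coefficients come from expanding one geometric series. The geometric input is the observation that two vertical tiles in a tiling without vertical faults occupy equal or complementary sets of rows. The proof uses no determinants, symmetric functions or tableaux, and no earlier theorem on tilings.
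\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Domino tilings of a rectangle were counted by Kasteleyn \cite{Kasteleyn} and by Temperley and Fisher \cite{TemperleyFisher}. For rectangles of fixed height the generating functions are rational, and they were studied by Klarner and Pollack \cite{KlarnerPollack} and by Stanley \cite{Stanley}. Much less is known for $k\times 1$ tiles with $k>2$. Transfer matrices settle one height and one value of $k$ at a time, as in the work of Mathar \cite{Mathar}. Aggarwal and Ram \cite{AR} found a formula covering all heights below $2k$, and Aggarwal, Koley and Ram \cite{AKR} recently found one for height $2k$. The purpose of this article is to give an elementary proof of the latter formula.

Fix an integer $k\geq 2$. A tiling by $k\times1$ tiles has \emph{weight} $a^vb^h$ if $v$ of its tiles are vertical and $h$ are horizontal. Write $t(m,n;k)$ for the total weight of the tilings of a rectangle with $m$ rows and $n$ columns, and put
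\[
F_k(x;a,b):=\sum_{n\geq 0}t(2k,n;k)\,x^n.
\]
The formula for $F_k$ involves the polynomials
\begin{equation}\label{eq:f}
f_N(x;a,b):=\sum_{s=0}^{N(N+1)/2}c_s(N)\,a^{{\rm rem}(2s,N+1)}\,b^{\left\lfloor\frac{2s}{N+1}\right\rfloor}x^s\qquad(N\geq1),
\end{equation}
in which ${\rm rem}(2s,N+1)$ is the least nonnegative residue of $2s$ modulo $N+1$. To define the coefficients, divide with remainder to write $s=q_0N+r_0=q_1(N+1)+r_1$, and set
\[
c_s(N):=\begin{cases}
1 & \text{if }s=0,\\[2pt]
(-1)^{q_1+1}\dbinom{N-r_1}{q_1}\dbinom{q_1+r_1-\lfloor N/2\rfloor-1}{q_1} & \text{if }\lfloor\frac{2s}{N+1}\rfloor\text{ is odd and }r_1>\lfloor\frac N2\rfloor,\\[10pt]
(-1)^{q_0}\dbinom{r_0-1}{q_0-1}\dbinom{\lfloor N/2\rfloor-r_0+q_0}{q_0} & \text{if }s>0,\ \lfloor\frac{2s}{N+1}\rfloor\text{ is even and }r_0\leq\lfloor\frac N2\rfloor,\\[8pt]
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Aggarwal, Koley and Ram \cite{AKR}]\label{thm:main}
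Let $k\geq2$ and $p(x)=1-ax-b^kx^k$. Then
\[
F_k(x;a,b)=\frac{(1-b^{2k}x^k)^{k-1}f_{k-1}(x;a,b^k)}
{p(\sqrt{x})p(-\sqrt{x})(1-b^{2k}x^k)^{k-1}f_{k-1}(x;a,-b^k)-(k-1)a^kb^kx^kf_{k-1}(x;a,b^k)}.
\]
\end{theorem}

\begin{example}
For $k=3$ we have $f_2(x;a,b)=1-abx^2-b^2x^3$, and the theorem gives
\[
F_3(x;1,1)=1+x+x^2+6x^3+13x^4+22x^5+64x^6+\cdots.
\]
\end{example}

The Hadamard product of two power series is $\sum a_nx^n*\sum b_nx^n:=\sum a_nb_nx^n$. Most of the work in \cite{AKR} goes into the following identity, which we also prove.

\begin{theorem}[Aggarwal, Koley and Ram \cite{AKR}]\label{thm:hadamard}
Let $k\geq 2$ and $p_k(x)=1-ax-bx^k$. Then
\[
\frac1{p_k(x)}*\frac1{p_k(x)}=\frac{f_{k-1}(x;a,b)}{p_k(\sqrt x)\,p_k(-\sqrt x)\,f_{k-1}(x;a,-b)}.
\]
\end{theorem}

The original proof finds the numerator and denominator separately. The numerator requires a transfer matrix, a coprimality theorem, a multivariate determinant and an enumeration of odd compositions. The denominator requires Littlewood's Schur expansion of the plethysm $e_s\circ e_2$ and an analysis of special rim-hook tableaux. The passage to Theorem \ref{thm:main} then uses Graham's theorem on fault-free tilings \cite{Graham}, Klarner's divisibility criterion \cite{Klarner} and the results of \cite{AR}.

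We keep the decomposition of \cite{AKR} by vertical faults and by the central line, and replace the steps just listed. If $u_n$ is the $n$th term of the series $1/p_k$, then the sums $\sum_nu_nu_{n+j}$ satisfy a recurrence in $j$ of order two for $0<j<k$, however large $k$ may be. Solving it gives the numerator and the denominator together. The three tiling results are replaced by Lemma \ref{lem:rows}, whose proof takes one paragraph.

Several of the ideas have antecedents. Shapiro \cite{Shapiro} and Kim \cite{Kim} used fault decompositions to evaluate Hadamard products in which one denominator is quadratic, and their formulas include the case $k=2$ of Theorem \ref{thm:hadamard}. Mansour \cite{Mansour} used sums of shifted products to express the Hadamard square of a general linear recurrent sequence by determinants. The linear relations among such sums are known in time series analysis as the Yule--Walker equations. Our reduction to order two is a discrete analogue of the second-order differential equation that K\"uchler and Mensch \cite{KuchlerMensch} used for the covariance function of a Langevin equation with delay. Finally, the choice of a leftmost offending tile in Lemma \ref{lem:rows} and the count of words in Proposition \ref{prop:U} adapt arguments of Aggarwal and Ram \cite[Lemma~4 and Proposition~5]{AR} for heights below $2k$. No result of these papers is assumed below.

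Section \ref{sec:faults} reduces $F_k$ to a Hadamard product and a correction term. Section \ref{sec:recurrence} obtains $f_{k-1}$ from a three-term recurrence, and Section \ref{sec:hadamard} uses that recurrence to prove Theorem \ref{thm:hadamard}. Section \ref{sec:final} computes the correction term and deduces Theorem \ref{thm:main}.

\section{Decomposition along vertical faults}\label{sec:faults}

A \emph{vertical fault} of a tiling is a grid line between two consecutive columns that cuts no tile. A tiling of positive width is \emph{vertically fault-free} if there is no such line. A tiling of height $2k$ has a \emph{central fault} if the line between rows $k$ and $k+1$ cuts no tile. In all our generating functions tilings are counted by weight, and $x$ marks the width.

In a rectangle of height $k$, a vertical tile fills a whole column. The stretches left by the vertical tiles are tiled horizontally, so they split into $k\times k$ squares of $k$ horizontal tiles each. Tilings of height $k$ are therefore words in two letters: a vertical tile $\mathsf V$, of width $1$ and weight $a$, and a square $\mathsf S$, of width $k$ and weight $b^k$. Their generating function is $1/p(x)$, where $p(x)=1-ax-b^kx^k$.

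For tilings of height $2k$, let $H$ be the generating function of those with a central fault. Let $V$ and $U$ be the generating functions of the vertically fault-free ones with and without a central fault, respectively.

\begin{proposition}\label{prop:decomposition}
We have
\[
H=\frac1{p(x)}*\frac1{p(x)}\qquad\text{and}\qquad \frac1{F_k(x;a,b)}=\frac1H-U.
\]
\end{proposition}
\begin{proof}
A tiling with a central fault is a pair of tilings of height $k$ and equal width, which gives the first identity. Cutting at all vertical faults identifies tilings with finite sequences of vertically fault-free pieces, and a tiling has a central fault exactly when all its pieces do. Hence $F_k=1/(1-V-U)$ and $H=1/(1-V)$, which gives the second.
\end{proof}

\section{A recurrence for the numerator polynomial}\label{sec:recurrence}

In this section and the next we put $x=z^2$ and work in the field $\QQ(a,b)((z))$. Let
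\[
N=k-1,\qquad d=\lfloor N/2\rfloor,\qquad \alpha=az,\qquad\beta=bz^k,\qquad\tau=1+\alpha^2-\beta^2.
\]
Thus $k=2d+2-\varepsilon$, where $\varepsilon=0$ for even $k$ and $\varepsilon=1$ for odd $k$. Separating the even and odd powers of $z$ in $p_k(z)=1-\alpha-\beta$, we write
\begin{equation}\label{eq:parts}
p_k(\pm z)=\xi\mp\eta,\qquad\text{where}\quad
(\xi,\eta)=\begin{cases}(1-\beta,\ \alpha)&\text{if $k$ is even},\\ (1,\ \alpha+\beta)&\text{if $k$ is odd}.\end{cases}
\end{equation}

\begin{definition}
Let $(y_i)_{i\in\ZZ}$ be the sequence determined by $y_{-1}=\eta$, $y_0=\xi$ and
\begin{equation}\label{eq:rec}
\tau y_i=\alpha(y_{i-1}+y_{i+1})\qquad(i\in\ZZ).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:f}
We have $\alpha^dy_d=f_{k-1}(x;a,b)$.
\end{proposition}
\begin{proof}
By \eqref{eq:rec} and \eqref{eq:parts},
\begin{align*}
\sum_{i\geq0}\alpha^iy_iw^i
&=\frac{\xi-\alpha\eta w}{1-\tau w+\alpha^2w^2}
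=\frac{(1-\alpha^2w)-\beta(\alpha w)^{\varepsilon}}{(1-w)(1-\alpha^2w)+\beta^2w}\\
&=\sum_{q\geq0}\frac{(-\beta^2w)^q}{(1-w)^{q+1}}\left(\frac1{(1-\alpha^2w)^q}-\frac{\beta(\alpha w)^\varepsilon}{(1-\alpha^2w)^{q+1}}\right).
\end{align*}
Since $w^q/(1-w)^{q+1}=\sum_{j\geq q}\binom jqw^j$, the coefficient of $w^d$ is
\begin{equation}\label{eq:explicit}
\begin{split}
\alpha^dy_d={}&\sum_{q+i\leq d}(-1)^q\binom{q+i-1}{i}\binom{d-i}{q}\alpha^{2i}\beta^{2q}\\
&+\sum_{q+i\leq d-\varepsilon}(-1)^{q+1}\binom{q+i}{q}\binom{d-\varepsilon-i}{q}\alpha^{2i+\varepsilon}\beta^{2q+1},
\end{split}
\end{equation}
where $q,i\geq0$ and $\binom{-1}{0}=1$.

It remains to check that \eqref{eq:explicit} is \eqref{eq:f} indexed differently. Each monomial $\alpha^e\beta^\ell$ in \eqref{eq:explicit} has $e+\ell\leq N$ and equals $a^eb^\ell x^s$, where $s=(e+k\ell)/2$ is an integer. Hence $e={\rm rem}(2s,k)$, $\ell=\lfloor2s/k\rfloor$ and $s\leq Nk/2$, as in \eqref{eq:f}. Both constant terms are $1$. Now fix $0<s\leq Nk/2$ and write $2s=e+k\ell$ with $0\leq e\leq N$.

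Suppose $\ell=2q$, so that $e=2i$ for some $i\geq 0$. Then $s=qk+i=qN+(q+i)$. Both $q$ and $i$ are at most $N/2$, and they are not both equal to $N/2$ because $s\leq Nk/2$. Thus $0<q+i<N$ and $(q_0,r_0)=(q,q+i)$. The first sum in \eqref{eq:explicit} therefore has a term in $x^s$ exactly when $r_0\leq d$, and its numerical coefficient is then $(-1)^{q_0}\binom{r_0-1}{q_0-1}\binom{d-r_0+q_0}{q_0}$. This agrees with $c_s(N)$.

Suppose $\ell=2q+1$, so that $e=2i+\varepsilon$ for some $i\geq0$. Then $s=qk+(d+1+i)$, where $d+1+i=(k+e)/2<k$. Thus $(q_1,r_1)=(q,d+1+i)$, so $r_1>d$ and $c_s(N)=(-1)^{q+1}\binom{d-\varepsilon-i}{q}\binom{q+i}{q}$. This is the coefficient in the second sum if $q+i\leq d-\varepsilon$. Otherwise it vanishes, since $d-\varepsilon-i=N-r_1$ is nonnegative and less than $q$.
\end{proof}

\begin{example}
For $k=3$ and $k=4$ we have $d=1$, so $f_{k-1}=\alpha y_1=\tau\xi-\alpha\eta$. This gives
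\[
f_2=1-\alpha\beta-\beta^2\qquad\text{and}\qquad f_3=1-\beta-\alpha^2\beta-\beta^2+\beta^3.
\]
At $a=b=1$ these are $1-x^2-x^3$ and $1-x^2-x^3-x^4+x^6$.
\end{example}

\section{Shifted products and the Hadamard square}\label{sec:hadamard}

Write $1/p_k(z)=\sum_{n\in\ZZ}u_n$, where $u_n$ is the term of degree $n$ in $z$, \emph{including} the factor $z^n$. Then $u_n=0$ for $n<0$, and
\begin{equation}\label{eq:u}
u_n-\alpha u_{n-1}=\delta_n+\beta u_{n-k}\qquad(n\in\ZZ),
\end{equation}
where $\delta_0=1$ and $\delta_n=0$ for $n\neq0$. For $j\in\ZZ$, define the power series
\[
R_j:=\sum_{n\in\ZZ}u_nu_{n+j}.
\]
We have $R_{-j}=R_j$, and since $z^2=x$, the series $R_0$ is the Hadamard product in Theorem \ref{thm:hadamard}.

\begin{lemma}\label{lem:R}
The series $R_j$ satisfy
\begin{align}
\tau R_j-\alpha(R_{j-1}+R_{j+1})&=\delta_j\qquad(0\leq j<k),\label{eq:three}\\
\xi R_{d+1}&=\eta R_d.\label{eq:middle}
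\end{align}
\end{lemma}
\begin{proof}
Multiply \eqref{eq:u} by the same equation with $n+j$ in place of $n$, and sum over $n$. The result is
\[
(1+\alpha^2)R_j-\alpha(R_{j-1}+R_{j+1})=\delta_j+\beta(u_{j-k}+u_{-j-k})+\beta^2R_j.
\]
For $0\leq j<k$ both $u_{j-k}$ and $u_{-j-k}$ vanish, which proves \eqref{eq:three}. Next multiply \eqref{eq:u} by $u_{n-d-1}$ and sum over $n$, to obtain $R_{d+1}-\alpha R_d=\beta R_{k-d-1}$. The index $k-d-1$ equals $d+1$ for even $k$ and $d$ for odd $k$. In both cases the equation is \eqref{eq:middle}.
\end{proof}

Let a bar denote the substitution $b\mapsto-b$, which fixes $\alpha$ and $\tau$, and put $P=p_k(z)p_k(-z)$.

\begin{lemma}\label{lem:sign}
For every $i\in\ZZ$, we have $\alpha(y_{i+1}-y_{i-1})=P\,\bar y_i$.
\end{lemma}
\begin{proof}
As sequences in $i$, both sides satisfy \eqref{eq:rec}, so it suffices to treat $i=0$ and $i=-1$. By \eqref{eq:rec}, these two cases read
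\[
\tau\xi-2\alpha\eta=P\bar\xi\qquad\text{and}\qquad 2\alpha\xi-\tau\eta=P\bar\eta.
\]
Now $\tau-2\alpha=(1-\alpha)^2-\beta^2=p_k(z)\,\overline{p_k(z)}$. Multiplying by $p_k(-z)=\xi+\eta$ gives
\[
(\tau-2\alpha)(\xi+\eta)=P\,(\bar\xi-\bar\eta).
\]
Since $\tau,\xi,P$ are even in $z$ and $\alpha,\eta$ are odd, the even and odd parts of this identity are the two required equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadamard}]
Put $\lambda=R_d/\xi$. The equality $R_j=\lambda y_{d-j}$ holds for $j=d$ by definition, and for $j=d+1$ by \eqref{eq:middle}. Comparing \eqref{eq:rec} with \eqref{eq:three} at $j=d,d-1,\ldots,1$ extends it to all $0\leq j\leq d+1$. Equation \eqref{eq:three} at $j=0$, followed by \eqref{eq:rec} and Lemma \ref{lem:sign}, now gives
\[
1=\tau R_0-2\alpha R_1=\lambda(\tau y_d-2\alpha y_{d-1})=\lambda\alpha(y_{d+1}-y_{d-1})=\lambda P\,\bar y_d.
\]
By Proposition \ref{prop:f}, we conclude that
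\[
R_0=\lambda y_d=\frac{\alpha^dy_d}{P\,\alpha^d\bar y_d}=\frac{f_{k-1}(x;a,b)}{P\,f_{k-1}(x;a,-b)}.\qedhere
\]
\end{proof}

\begin{remark}
Aggarwal, Koley and Ram \cite[Section~4]{AKR} ask why the numerator returns in the denominator with $b$ replaced by $-b$. Lemma \ref{lem:sign} offers an answer. The numerator is a term of a solution of \eqref{eq:rec}, and the denominator is the corresponding central difference. The recurrence depends on $b$ only through $b^2$, and taking central differences carries the solution attached to $b$ to a multiple of the solution attached to $-b$.
\end{remark}

\section{Tiles across the central line and proof of the main theorem}\label{sec:final}

Only the series $U$ of Section \ref{sec:faults} remains to be found. The \emph{row set} of a vertical tile is the set of $k$ consecutive rows that it meets.

\begin{lemma}\label{lem:rows}
In a vertically fault-free tiling of height $2k$, the row sets of any two vertical tiles are equal or complementary.
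\end{lemma}
\begin{proof}
Let $B$ be the row set of a leftmost vertical tile $v$, and let $B^c$ be the set of the other $k$ rows. Suppose some vertical tile has a row set different from $B$ and $B^c$, and choose a leftmost such tile $v'$. Then $v'$ meets a row of $B$ and a row of $B^c$. Since it shares a row with $v$, it lies strictly to the right of $v$, so the grid line $L$ along its left side lies between two columns. In each row, count the cells to the left of $L$ that belong to horizontal tiles. The line $L$ cuts no tile in that row exactly when this count is divisible by $k$. Every vertical tile to the left of $L$ has row set $B$ or $B^c$, so the count is constant on $B$ and constant on $B^c$. It is divisible by $k$ in the rows that meet $v'$, and hence in all rows. Thus $L$ is a vertical fault, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
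\tikzset{hor/.style={fill=gray!20,draw=black},ver/.style={fill=gray!65,draw=black}}
\foreach \x in {0,3,6,9}{\foreach \y in {0,4,5}{\filldraw[hor] (\x,\y) rectangle ++(3,1);}}
\foreach \x in {1,4,8}{\foreach \y in {1,2,3}{\filldraw[hor] (\x,\y) rectangle ++(3,1);}}
\foreach \x in {0,7,11}{\filldraw[ver] (\x,1) rectangle ++(1,3);}
\draw[dashed,thick] (-1,3)--(13,3);
\end{tikzpicture}
\caption{A tiling counted by $U$ for $k=3$. The central line is dashed, and the rows $B=\{2,3,4\}$, numbered from the bottom, carry the word $\mathsf{VSSVSV}$.}
\label{fig:band}
\end{figure}

\begin{proposition}\label{prop:U}
We have
\[
U=\frac{(k-1)a^kb^kx^k}{(1-b^{2k}x^k)^{k-1}}.
\]
\end{proposition}
\begin{proof}
In a tiling counted by $U$, some vertical tile crosses the central line. Its row set is $B=\{r+1,\ldots,r+k\}$ for some $1\leq r\leq k-1$. The rows outside $B$ are not consecutive, so by Lemma \ref{lem:rows} every vertical tile has row set $B$. In particular, the tiling determines $r$. The rows outside $B$ are tiled horizontally, so the width is divisible by $k$ and the tiles in those rows end exactly at the multiples of $k$. The rows in $B$ carry a word in $\mathsf V$ and $\mathsf S$ that contains a $\mathsf V$ (see Figure \ref{fig:band}).

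The width of a word is congruent modulo $k$ to its number of letters $\mathsf V$. Hence a word containing a $\mathsf V$ gives a vertically fault-free tiling exactly when this number is divisible by $k$ for the whole word and for no nonempty proper prefix. Equivalently, the word begins with $\mathsf V$ and stops at its $k$th $\mathsf V$, so it has the form
\[
\mathsf V\,\mathsf S^{j_1}\,\mathsf V\,\mathsf S^{j_2}\cdots\mathsf V\,\mathsf S^{j_{k-1}}\,\mathsf V\qquad(j_1,\ldots,j_{k-1}\geq0).
\]
Put $j=j_1+\cdots+j_{k-1}$. The resulting tiling has width $k(j+1)$. It has $k$ vertical tiles, $kj$ horizontal tiles in the rows of $B$, and $k(j+1)$ horizontal tiles in the other rows. It therefore contributes $a^kb^kx^k(b^{2k}x^k)^j$, and summing over $r$ and $j_1,\ldots,j_{k-1}$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:decomposition}, Theorem \ref{thm:hadamard} with $b^k$ in place of $b$, and Proposition \ref{prop:U},
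\[
\frac1{F_k(x;a,b)}=\frac{p(\sqrt x)\,p(-\sqrt x)\,f_{k-1}(x;a,-b^k)}{f_{k-1}(x;a,b^k)}-\frac{(k-1)a^kb^kx^k}{(1-b^{2k}x^k)^{k-1}}.
\]
The right side is the reciprocal of the fraction in Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKR} M. Aggarwal, H. Koley and S. Ram, \emph{Straight polyomino tilings of rectangles and special rim-hook tableaux}, arXiv:2604.21852 (2026).

\bibitem{AR} M. Aggarwal and S. Ram, \emph{Generating functions for straight polyomino tilings of narrow rectangles}, J. Integer Seq. \textbf{26} (2023), Article 23.1.4.

\bibitem{Graham} R. L. Graham, \emph{Fault-free tilings of rectangles}, in: The Mathematical Gardner (D. A. Klarner, ed.), Wadsworth, 1981, 120--126.

\bibitem{Kasteleyn} P. W. Kasteleyn, \emph{The statistics of dimers on a lattice. I}, Physica \textbf{27} (1961), 1209--1225.

\bibitem{Kim} J. H. Kim, \emph{Hadamard products and tilings}, arXiv:0903.0594 (2009).

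\bibitem{Klarner} D. A. Klarner, \emph{Packing a rectangle with congruent $N$-ominoes}, J. Combin. Theory \textbf{7} (1969), 107--115.

\bibitem{KlarnerPollack} D. Klarner and J. Pollack, \emph{Domino tilings of rectangles with fixed width}, Discrete Math. \textbf{32} (1980), 45--52.

\bibitem{KuchlerMensch} U. K\"uchler and B. Mensch, \emph{Langevin's stochastic differential equation extended by a time-delayed term}, Stochastics Stochastics Rep. \textbf{40} (1992), 23--42.

\bibitem{Mansour} T. Mansour, \emph{Squaring the terms of an $\ell^{\rm th}$ order linear recurrence}, arXiv:math/0303138 (2003).

\bibitem{Mathar} R. J. Mathar, \emph{Tilings of rectangular regions by rectangular tiles: counts derived from transfer matrices}, arXiv:1406.7788 (2014).

\bibitem{Shapiro} L. W. Shapiro, \emph{A combinatorial proof of a Chebyshev polynomial identity}, Discrete Math. \textbf{34} (1981), 203--206.

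\bibitem{Stanley} R. P. Stanley, \emph{On dimer coverings of rectangles of fixed width}, Discrete Appl. Math. \textbf{12} (1985), 81--87.

\bibitem{TemperleyFisher} H. N. V. Temperley and M. E. Fisher, \emph{Dimer problem in statistical mechanics---an exact result}, Philos. Mag. \textbf{6} (1961), 1061--1063.

\end{thebibliography}
\end{document}
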